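\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\db}{\bar\partial}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\dist}{\operatorname{dist}}

\title{On multiple sampling and interpolation\\ in the Bargmann--Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beurling densities describe sampling and interpolation in the Bargmann--Fock
space as long as the multiplicities stay bounded. For unbounded
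multiplicities, Borichev, Hartmann, Kellay and Massaneda found necessary
conditions and sufficient conditions which do not meet. We close this gap in
the uniform norm. Sampling divisors and interpolating divisors with arbitrary
multiplicities are characterized by a separation condition and the sign of an
explicit Jensen average at a single scale. In the Hilbert norm we obtain the
same criteria up to a logarithmic term.
\end{abstract}

\medskip
\noindent\textbf{Keywords.} Bargmann--Fock space; multiple sampling; multiple
interpolation; unbounded multiplicities; logarithmic potential.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 30H20; Secondary 30E05, 31A05.

\section{Introduction}

Put $\ph(z)=|z|^2/2$. The Bargmann--Fock spaces $\F^2$ and $\F^\infty$ consist
of the entire functions for which
\[
 \|f\|_2^2=\frac1\pi\int_\C|f|^2e^{-2\ph}\,dA,
 \qquad\text{respectively}\qquad \|f\|_\infty=\sup_\C|f|e^{-\ph},
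\]
is finite. A \emph{divisor} $X=\{(\la,m_\la)\}$ is a locally finite set of
centers with integer multiplicities $m_\la\ge1$. We write $f\in N_\la$ if $f$
is holomorphic near $\la$ and vanishes there to order at least $m_\la$. The
size of a germ $f$ at $\la$ is the quotient norm
\[
 [f]_{\la,p}=\inf\{\|h\|_p:h\in\F^p,\ f-h\in N_\la\},\qquad p\in\{2,\infty\}.
\]
As in \cite{BHKM}, $X$ is \emph{sampling} for $\F^p$ if $\|f\|_p$ is
comparable on $\F^p$ to the $\ell^p$ norm of $([f]_{\la,p})_\la$. It is
\emph{interpolating} if, for all germs $f_\la$ with
$([f_\la]_{\la,p})_\la\in\ell^p$, some $f\in\F^p$ satisfies $f-f_\la\in N_\la$
for every $\la$.

Simple divisors were described in \cite{Lyu,Seip,SW}, and Brekke and Seip
\cite{BS} treated bounded multiplicities. The description of all sampling and
interpolating divisors has remained open. We give it for $\F^\infty$.

\medskip\noindent\textbf{The critical disks.}
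Let $r_\la=\sqrt{m_\la}$, $D_\la=D(\la,r_\la)$, and
$\omega=\sum_\la\one_{D_\la}$, where $D(w,r)$ is the open disk. Spreading the
mass $m_\la$ over $D_\la$ gives exactly the critical density $1/\pi$. Hence,
when these disks are arbitrarily large, a strict inequality for Beurling
densities cannot be the criterion. What matters is the balance between the
gaps and the overlaps of the disks. The spreading changes the logarithmic
potential by
\[
 v_\la(z)=m_\la\log\frac{|z-\la|}{r_\la}+\frac{m_\la-|z-\la|^2}{2}
 \quad(z\in D_\la),\qquad v_\la=0\quad\text{outside }D_\la .
\]
Put $V_X=\inf_\la v_\la\le0$. Let $S_Lu(w)$ be the mean of $u$ on the circle
$|z-w|=L$, and define
\begin{align*}
 I_X(w,L)&=\sum_\la m_\la\log^+\frac L{|\la-w|}-\frac{L^2}2-S_LV_X(w)
   \in(-\infty,+\infty],\\
 J_X(w,L)&=\frac1\pi\int_{D(w,L)}\bigl(\omega(z)-1\bigr)\log\frac L{|z-w|}\,dA(z).
\end{align*}
A divisor has \emph{separated centers} if $\inf_{\la\ne\mu}|\la-\mu|>0$. It is
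\emph{well separated} if there are $0<\delta\le1$ and $C_0\ge0$ such that
\begin{equation}\label{eq:sep}
 |\la-\mu|\ge\max\{\delta,\ r_\la+r_\mu-C_0\}\qquad(\la\ne\mu).
\end{equation}
Finally, $E_X$ is the set of points at distance at most one from
$\{\omega\ne1\}$.

\medskip\noindent\textbf{Theorem A (Characterization of sampling divisors).}
A divisor $X$ is sampling for $\F^\infty$ if and only if it has a subset $Y$
with separated centers such that
\[
 \inf_{w\in\C}I_Y(w,L)>0\qquad\text{for some }L>0.
\]

This is contained in Theorem~\ref{thm:samp}. No bound on the overlap of the
disks is assumed. The infimum in $V_X$ prevents nearly coincident large disks
from being counted twice.

\medskip\noindent\textbf{Theorem B (Characterization of interpolating
divisors).}
A divisor $X$ is interpolating for $\F^\infty$ if and only if it is well
separated and
\[
 \sup_{w\in E_X}J_X(w,L)<0\qquad\text{for some }L>0.
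\]

This is contained in Theorem~\ref{thm:int}, which also shows that the supremum
is then at most $-cL$ for all large $L$.

\medskip\noindent\textbf{Theorem C (The Hilbert norm).}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If $\omega$ is bounded and the condition of Theorem A holds, then $X$ is
sampling for $\F^2$. If $X$ is sampling for $\F^2$, then $\omega$ is bounded
and $I_X(w,L)\ge-3\log L-C$ for $w\in\C$ and $L\ge2$.
\item The conditions of Theorem B imply that $X$ is interpolating for $\F^2$.
If $X$ is interpolating for $\F^2$, then it is well separated and
$J_X(w,L)\le\log L+C$ for $w\in E_X$ and $L\ge2$.
\end{enumerate}

Theorem C is not a characterization. For divisors with separated centers its
necessary and sufficient conditions differ by the logarithmic terms, and we do
not decide this borderline range.

\medskip\noindent\textbf{Relation to earlier work.}
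The closest work is that of Borichev, Hartmann, Kellay and Massaneda
\cite{BHKM}, who treat both norms. They show that sampling forces the critical
disks to cover the plane after all radii are increased by a constant. Under
bounded overlap, sampling follows if the disks cover the complement of a
compact set after the radii are decreased by a suitable constant. Their
conditions for interpolation are the corresponding disjointness conditions.
These results leave a gap of constant width around every disk, and they give
essentially no information about small multiplicities. The disks $D_\la$, the
redistribution behind $v_\la$, and the quotient norms are taken from that
paper. Lemmas~\ref{lem:local} and~\ref{lem:sep} are variants of its estimates.
Conditions of the same two-sided kind are known for Bergman spaces \cite{ACHK}
and for polynomials \cite{CMO}. The weighted results of \cite{EHR} assume
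bounded multiplicities.

Our approach resembles the method of Hou and Ma \cite{HM} for zero sets. They
replace a divisor by a smoothed, renormalized potential, optimize a harmonic
correction on each large disk, and control the correction independently of the
radius. We smooth each zero at its own critical radius, and
Lemmas~\ref{lem:harm} and~\ref{lem:obst} supply the radius-independent bounds.
Compactness under translations and the use of Jensen's formula at an extremal
point go back to Beurling \cite{Beu}. The $\db$ approach with averaged
potentials comes from \cite{BO}, and peak functions with polynomial decay are
used in \cite{MMO}. The weights in those two papers are strictly subharmonic or
have doubling Laplacian. Ours can be harmonic on arbitrarily large disks.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:pot} introduces the potentials and their corrections.
Sections~\ref{sec:samp} and~\ref{sec:int} characterize sampling and
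interpolation. Section~\ref{sec:hilb} completes the proof of Theorem C, and
Section~\ref{sec:cor} evaluates Theorem B for two classes of divisors. Two
auxiliary lemmas are proved in Appendix~\ref{app}.

\section{Renormalized potentials and harmonic corrections}\label{sec:pot}

\subsection{Preliminaries}

The operators $T_af(z)=e^{\bar az-|a|^2/2}f(z-a)$ translate $|f|e^{-\ph}$ by
$a$, so all our notions are translation invariant. We recall that
$\|f\|_\infty\le\|f\|_2$. By the closed graph theorem, an interpolating divisor
admits solutions whose norms are bounded by a constant times the norm of the
data. For a harmonic function $H$ on a disk, $\widehat H$ is a holomorphic
function with real part $H$.

Write $t=|z-\la|$, and call $d_\la(z)=(r_\la-t)_+$ the \emph{depth} of $z$ in
$D_\la$. In $D_\la$ we have $-v_\la=\int_t^{r_\la}(m_\la-s^2)\,ds/s$. Therefore
$v_\la$ decreases when $m_\la$ increases,
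$\Delta v_\la=2\pi m_\la\delta_\la-2\cdot\one_{D_\la}$, and
\begin{equation}\label{eq:v}
 |v_\la|\ge d_\la^2,\qquad |\nabla v_\la|=d_\la\Bigl(2+\frac{d_\la}t\Bigr),\qquad
 |v_\la|\le C_d\Bigl(1+\log^+\frac1t\Bigr)\ \text{ where }d_\la\le d.
\end{equation}
The function $b_\la=T_\la\bigl(e^{m_\la/2}(z/r_\la)^{m_\la}\bigr)$ has modulus
$e^{\ph+v_\la}$ on $\overline{D_\la}$. Suppose $s\le r_\la$, and let
$g\in N_\la$ be holomorphic in $D(\la,s)$ with $|g|\le e^\ph$. The maximum
principle for $g/b_\la$ gives
\begin{equation}\label{eq:schwarz}
 |g|\le e^{\ph+v_\la-v_\la(\la+s)}\quad\text{in }D(\la,s).
\end{equation}

We use two solutions of $\db u=h$:
\[
 \mathcal Ch(z)=\frac1\pi\int\frac{h(\zeta)}{z-\zeta}\,dA(\zeta),\qquad
 \mathcal Kh(z)=\frac1\pi\int\frac{e^{\bar\zeta(z-\zeta)}h(\zeta)}{z-\zeta}\,dA(\zeta).
\]
Since $|e^{\bar\zeta(z-\zeta)}|=e^{\ph(z)-\ph(\zeta)-|z-\zeta|^2/2}$, Young's
inequality yields
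\begin{equation}\label{eq:K}
 \|e^{-\ph}\mathcal Kh\|_{L^p}\le C\|e^{-\ph}h\|_{L^p},\qquad p\in\{2,\infty\}.
\end{equation}

\begin{lemma}[Local data]\label{lem:local}
Let $C_*\ge0$, $\delta_*>0$, and $\max\{r_\la-C_*,\delta_*\}\le s\le r_\la$. If
$f$ is holomorphic in $D(\la,s)$, then
\[
 [f]_{\la,p}\le C(C_*,\delta_*)\,\|fe^{-\ph}\|_{L^p(D(\la,s))},\qquad p\in\{2,\infty\}.
\]
\end{lemma}

The proof is in Appendix~\ref{app}.

Let $X$ be nonempty, and let $G$ be an entire function with divisor $X$. If the
depths $d_\la(0)$ are unbounded, then $V_X\equiv-\infty$ and
$I_X\equiv+\infty$. Otherwise \eqref{eq:v} shows that, on each compact set, all
but finitely many $v_\la$ are uniformly bounded and uniformly Lipschitz. Thus
$V_X$ is continuous away from the centers and equals $v_\la$ near $\la$. The
\emph{renormalized potential}
\[
 U_X=\log|G|-V_X-\ph=\sup_\la\bigl(\log|G|-v_\la-\ph\bigr)
\]
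is then continuous on $\C$. Each function in the supremum has Laplacian at
least $-2$ and is subharmonic in $D_\la$. Near a point where $V_X<0$, only
disks containing a fixed neighborhood of that point affect the supremum.
Consequently
\begin{equation}\label{eq:U}
 \Delta U_X\ge-2,\qquad U_X\text{ is subharmonic on }\{V_X<0\}.
\end{equation}
Jensen's formula gives
\begin{equation}\label{eq:I}
 I_X(w,L)=S_LU_X(w)-U_X(w)-V_X(w).
\end{equation}

\subsection{Corrections on large disks}

Let $\psi\ge0$ be continuous on $\C$, vanish outside a disk $\Omega$, and
satisfy $\Delta\psi\ge-K$ where it is positive. Then $\Delta\psi\ge-K$
everywhere, because the submean inequality for $\psi+K|z|^2/4$ is automatic at
the zeros of $\psi$. If $\psi$ attains its maximum at a point $z_0$ within
distance $t$ of $\partial\Omega$, then
\begin{equation}\label{eq:bdry}
 \max\psi\le CKt^2
\end{equation}
with an absolute constant. Indeed, a fixed proportion $c$ of $D(z_0,2t)$ lies
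outside $\Omega$, and averaging over this disk gives
$\max\psi\le(1-c)\max\psi+CKt^2$.

\begin{lemma}[Harmonic corrections]\label{lem:harm}
Let $W$ be continuous on $\C$, satisfy $\Delta W\ge-K$, and be subharmonic
outside a closed set $E$. Suppose that, for each $w\in E$, no harmonic majorant
of $W$ on $D(w,L_0)$ agrees with $W$ at $w$. Then, on every disk $\Omega$,
\[
 W\le H_\Omega+CKL_0^2,
\]
where $H_\Omega$ is the Poisson integral of $W|_{\partial\Omega}$ and $C$ is
absolute.
\end{lemma}

\begin{proof}
Extend $\psi=(W-H_\Omega)_+$ by zero, and suppose $m=\max\psi>0$. By the
maximum principle, a boundary point $z_0$ of the compact set $\{\psi=m\}$
belongs to $E$. The function $H_\Omega+m$ majorizes $W$ in $\Omega$ and agrees
with it at $z_0$. Hence $D(z_0,L_0)\not\subset\Omega$, and \eqref{eq:bdry}
applies.
\end{proof}

\begin{lemma}[Subharmonic corrections]\label{lem:obst}
Let $W$ be continuous on $\C$, satisfy $|\Delta W|\le K$, and be harmonic
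outside a closed set $E$. Suppose $S_LW>W$ on $E$ for some $L>0$. Then there is
a bounded continuous function $\psi$ such that $|\Delta\psi|\le K$ and $W-\psi$
is subharmonic.
\end{lemma}

\begin{proof}
Put $b=\Delta W$ and $\Omega=D(0,n)$. We use the classical solution of the
obstacle problem \cite[Chapter~IV]{KS}. For bounded $b$, there is a function
$\psi_n\ge0$ in $W^{2,q}(\Omega)$ for all $q<\infty$, vanishing on
$\partial\Omega$, such that
\[
 \Delta\psi_n=b\,\one_{\{\psi_n>0\}}\le b\quad\text{a.e. in }\Omega.
\]
Extend it by zero, and suppose $m=\max\psi_n>0$. Since $\psi_n$ is harmonic on
$\{\psi_n>0\}\setminus E$, it attains its maximum at some $z_0\in E$. If
$\dist(z_0,\partial\Omega)\le3L$, then \eqref{eq:bdry} gives $m\le CKL^2$.

Otherwise we claim that $\psi_n(z_1)=0$ for some $|z_1-z_0|\le L$. If not,
$W-\psi_n$ is harmonic near $\overline{D(z_0,L)}$, and so
$S_L\psi_n(z_0)>\psi_n(z_0)$, which is impossible. Now $|\Delta\psi_n|\le K$ in
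$D(z_1,2L)$. The mean of $\psi_n$ over this disk is therefore at most $CKL^2$.
The same follows for its mean over $D(z_0,L)$, and then for $m$.

Thus the $\psi_n$ are uniformly bounded, with uniformly bounded Laplacians in
$D(0,n)$. A locally uniform subsequential limit has the required properties.
\end{proof}

\section{Sampling divisors}\label{sec:samp}

\begin{theorem}[Sampling criterion]\label{thm:samp}
For any divisor $X$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item $X$ is sampling for $\F^\infty$.
\item Some $Y\subset X$ with separated centers has $\inf_wI_Y(w,L)>0$ for some $L$.
\item Some $Y\subset X$ with separated centers has $\inf_wI_Y(w,L)\to+\infty$ as
$L\to\infty$.
\end{enumerate}
These conditions imply $\|f\|_2^2\le C\sum_\la[f]_{\la,2}^2$ for $f\in\F^2$.
\end{theorem}

\subsection{Jensen's formula at an extremal point}

Put $\rho_n(z)=(1+|z|/n)^2$, so that $\rho_n(z+z')\le\rho_n(z)\rho_n(z')$.

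\begin{lemma}\label{lem:max}
Let $Y$ have separated centers and $\inf_wI_Y(w,L)>0$. There is an $n$ for
which no point $w$ and no entire functions $f$ and $h_\la$ $(\la\in Y)$ satisfy
$f-h_\la\in N_\la$ and
\[
 |f(w)|e^{-\ph(w)}=1,\qquad |f|e^{-\ph}\le\rho_n(\cdot-w),\qquad
 |h_\la|e^{-\ph}\le n^{-1}\rho_n(\cdot-w)\quad(\la\in Y).
\]
\end{lemma}

\begin{proof}
Suppose such data exist for every $n\ge2$. Translate them so that $w=0$. Denote
the translated divisor by $Y_n$, its potential $V_{Y_n}$ by $V_n$, and the
function $f$ by $f_n$.

For $\la=|\la|e^{i\theta}\in Y_n$, put $d=d_\la(0)$ and
$\zeta=d+e^{-i\theta}z$. On $\overline{D_\la}$ we have $\Re\zeta\ge0$, and
Cauchy--Schwarz gives
\[
 \rho_n(z)\le\rho_n(d)\rho_n(\zeta)
 \le\rho_n(d)(1+1/n)(1+|\zeta|^2/n)
 \le\rho_n(d)(1+1/n)\,|1+\zeta/\sqrt n|^2.
\]
Apply the maximum principle to $(f_n-h_\la)/(b_\la(1+\zeta/\sqrt n)^2)$. We
obtain
\[
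 |f_n-h_\la|e^{-\ph}\le(1+1/n)^2\rho_n(d)\,|1+\zeta/\sqrt n|^2e^{v_\la}
 \quad\text{in }D_\la.
\]
If $d>0$, evaluation at zero gives $1/2\le4(1+d)^4e^{-d^2}$. Hence $d$ is
bounded by an absolute constant $d_0$. It follows that, uniformly on
$|z|\le L$,
\begin{equation}\label{eq:fn}
 |f_n|e^{-\ph}\le(1+o(1))e^{V_n}+o(1).
\end{equation}

The centers of $Y_n$ in $D(0,L+2)$ are bounded in number, and their
multiplicities are at most $(L+2+d_0)^2$. Pass to a subsequence along which
these centers converge to distinct points $\la_j$, with fixed multiplicities
$m_j$, and $f_n\to f$ locally uniformly. Then $|f(0)|=1$. Since the $h_\la$ tend
to zero, $f$ vanishes at $\la_j$ to order at least $m_j$. The sum in
$I_{Y_n}(0,L)$ therefore converges to
\[
 N=\sum_jm_j\log^+(L/|\la_j|)\le S_L\log|f|(0).
\]
By \eqref{eq:v}, the $V_n$ are bounded in $L^2$ of the circle $|z|=L$. For each
$\tau>0$, \eqref{eq:fn} now gives
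\[
 N-\frac{L^2}2\le\liminf_nS_L\max\{V_n,-\tau\}(0)
 \le\liminf_nS_LV_n(0)+\frac C\tau .
\]
Thus $\limsup_nI_{Y_n}(0,L)\le0$, contrary to the hypothesis.
\end{proof}

\subsection{Localization}

Call $Y\subset X$ a \emph{$\delta$-net} if every $\la\in X$ has a partner
$\la'\in Y$ with $|\la-\la'|\le\delta$ and $m_{\la'}\ge m_\la$.

\begin{lemma}\label{lem:net}
For each $\delta>0$, every divisor has a $\delta$-net with separated centers.
\end{lemma}

The proof is in Appendix~\ref{app}. The next lemma shows that a sampling
divisor cannot have bounded vanishing functions even locally. A cutoff at a
single scale would not suffice, because its restriction to a long circle is
far from the bounded holomorphic functions. We use a small power of $|z|$ as
well.

\begin{lemma}[Localization]\label{lem:loc}
Let $X$ be sampling for $\F^\infty$. For each $M\ge0$ there are $L(M)$ and
$\delta(M)>0$ with the following property. If $Y$ is a $\delta(M)$-net and
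$w\in\C$, then no holomorphic function $f$ on $D(w,L(M))$ satisfies
\[
 |f|\le e^{\ph+V_Y},\qquad |f(w)|\ge e^{\ph(w)-M}.
\]
\end{lemma}

\begin{proof}
Let $0<\eta,\delta<1$, $R\ge1$ and $L=2R+3$. Suppose $f$ exists for these
parameters, with $w=0$. Choose a smooth $0\le\chi_1\le1$, equal to one on
$D(0,R)$ and supported in $D(0,2R)$, with $|\nabla\chi_1|\le C/R$. Put
\[
 \chi=(1+|z|)^{-\eta}\chi_1,\qquad u=\mathcal K(f\db\chi),\qquad F=\chi f-u.
\]
By \eqref{eq:K}, $|u|e^{-\ph}\le C(\eta+1/R)$. Hence $F\in\F^\infty$ and
\begin{equation}\label{eq:F0}
 \|F\|_\infty\ge e^{-M}-C(\eta+1/R).
\end{equation}

Fix $\la=|\la|e^{i\theta}\in X$ with partner $\la'$, and put
$f_\la=T_{\la-\la'}f$. Since $m_{\la'}\ge m_\la$, we have
$|f_\la|\le e^{\ph+v_\la}$ in $D(0,L-1)$. Thus $f_\la/b_\la$ is holomorphic and
bounded by one in $D_\la\cap D(0,L-1)$. Cauchy's estimate gives
$|f'|e^{-\ph}\le CR$ in $D(0,2R+1)$, and hence
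\[
 |f_\la-f|e^{-\ph}\le C\delta R\quad\text{in }D(0,2R).
\]
The inequality $v_{\la'}(0)\ge-M$ and \eqref{eq:v} imply
$d_\la(0)\le d:=\sqrt M+1$. On $D_\la$, the function $1+d+e^{-i\theta}z$
therefore has real part at least one and modulus comparable to $1+|z|$. So
$P(z)=(1+d+e^{-i\theta}z)^{-\eta}$ is holomorphic in $D_\la$, and there
\[
 |P|\le C_M(1+|z|)^{-\eta},\qquad |P-(1+|z|)^{-\eta}|\le C_M\eta .
\]
The function $t=\mathcal C\bigl(\one_{D_\la}P\,(f_\la/b_\la)\,\db\chi_1\bigr)$
satisfies $|t|\le C_MR^{-\eta}$. Moreover,
\[
 g=b_\la\bigl(\chi_1Pf_\la/b_\la-t\bigr)
\]
is holomorphic in $D_\la$ and belongs to $N_\la$. In $D_\la$ we have
\[
 F-g=(\chi-\chi_1P)f+\chi_1P(f-f_\la)+b_\la t-u.
\]
Lemma~\ref{lem:local} now yields
$[F]_{\la,\infty}\le C_M(\eta+R^{-\eta}+\delta R)$, uniformly in $\la$. Choose
$\eta$ small, then $R$ large, then $\delta$ small. The sampling inequality
contradicts \eqref{eq:F0}.
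\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:samp}]
Assume (b), and take $n$ from Lemma~\ref{lem:max}. For $a\in\C$ put
\[
 \|f\|_{(a)}=\sup_z|f(z)|e^{-\ph(z)}/\rho_n(z-a).
\]
For $0\ne f\in\F^\infty$ the supremum is attained at some $w$. Normalize $f$ so
that $|f(w)|e^{-\ph(w)}=1$. Then $\|f\|_{(a)}=1/\rho_n(w-a)$, so any $h$ with
$\|h\|_{(a)}\le c\|f\|_{(a)}$ satisfies $|h|e^{-\ph}\le c\rho_n(\cdot-w)$. The
lemma therefore gives
\[
 |f(a)|e^{-\ph(a)}\le\|f\|_{(a)}\le n\sup_{\la\in Y}\|h_\la\|_{(a)}
 \qquad\text{whenever }f-h_\la\in N_\la .
\]
Taking $h_\la$ of almost minimal norm in $\F^\infty$ proves (a). For
$f\in\F^2$, take $h_\la$ of minimal norm in $\F^2$. The submean inequality on
unit disks gives
\[
 \|h\|_{(a)}^2\le C\int|h(z)|^2e^{-2\ph(z)}\rho_n(z-a)^{-2}\,dA(z).
\]
Replacing the supremum over $\la$ by a sum and integrating in $a$ proves the
$\F^2$ estimate.

Next assume (a). Let $C_1$ be the bound in Lemma~\ref{lem:harm} for $K=2$ and
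$L_0=L(0)$. Choose a $\delta$-net $Y$ with separated centers, where
$\delta=\min\{\delta(0),\delta(C_1+1)\}$. We may assume that $I_Y$ is not
identically $+\infty$. Let $G$ have divisor $Y$. If $H$ is a harmonic majorant
of $U_Y$ on a disk, then $f=Ge^{-\widehat H}$ satisfies
\begin{equation}\label{eq:corr}
 \log|f|-\ph=U_Y-H+V_Y\le V_Y .
\end{equation}
Lemma~\ref{lem:loc} with $M=0$, together with \eqref{eq:U}, thus verifies the
hypotheses of Lemma~\ref{lem:harm} for $W=U_Y$ and $E=\{V_Y=0\}$. So
$H=H_\Omega+C_1$ majorizes $U_Y$ on every disk $\Omega=D(w,L)$. For this $H$,
\eqref{eq:I} and \eqref{eq:corr} give
\[
 \log|f(w)|-\ph(w)=-I_Y(w,L)-C_1.
\]
A second use of Lemma~\ref{lem:loc} shows that $I_Y(w,L)>1$ for all $w$ when
$L\ge L(C_1+1)$. This proves (b).

Finally, a divisor $Y$ as in (b) is itself sampling, and is a $\delta$-net of
itself for every $\delta$. Repeat the last paragraph with $Y$ in place of $X$
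and any $M$ in place of $1$. This proves (c), which trivially implies (b).
\end{proof}

\section{Interpolating divisors}\label{sec:int}

In this section we write $E=E_X$ and $J=J_X$.

\begin{theorem}[Interpolation criterion]\label{thm:int}
For any divisor $X$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item $X$ is interpolating for $\F^\infty$.
\item $X$ is well separated and $\sup_EJ(\cdot,L)<0$ for some $L$.
\item $X$ is well separated and $\sup_EJ(\cdot,L)\le-cL$ for some $c>0$ and all
large $L$.
\end{enumerate}
These conditions imply that $X$ is interpolating for $\F^2$.
\end{theorem}

\subsection{Separation and the residual set}

\begin{lemma}\label{lem:sep}
An interpolating divisor for $\F^2$ or $\F^\infty$ is well separated.
\end{lemma}

\begin{proof}
Fix $\la\ne\mu$ and $a\in\C$. Interpolate the germ of $T_a1$ at $\la$ and zero
elsewhere by a function $f$ with $\|f\|_\infty\le K$. Apply \eqref{eq:schwarz}
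to $f-T_a1$ and to $f$. This gives
\[
 1\le(K+1)e^{v_\la(a)}+Ke^{v_\mu(a)}.
\]
Hence $\max\{v_\la,v_\mu\}\ge-\beta^2$ everywhere, where $\beta^2=\log(2K+1)$.
Taking $a=\mu$, we get $v_\la(\mu)\ge-\beta^2$. This bounds $|\la-\mu|$ from
below, by monotonicity in $m_\la$, and gives $d_\la(\mu)\le\beta$. If
$r_\mu\le\beta$, it follows that $|\la-\mu|\ge r_\la+r_\mu-2\beta$. The case
$r_\la\le\beta$ is symmetric. If both radii exceed $\beta$, then \eqref{eq:v}
makes $D(\la,r_\la-\beta)$ and $D(\mu,r_\mu-\beta)$ disjoint, and the same
inequality holds.
\end{proof}

From now on assume \eqref{eq:sep}, and put
\[
 \delta_0=\frac{\delta^2}{300},\qquad
 B_\la=D\bigl(\la,\max\{r_\la-C_0-5,\delta_0\}\bigr),\qquad
 \R=\C\setminus\bigcup_\la B_\la .
\]
By \eqref{eq:sep}, the disks $B_\la$ are at least $\delta/2$ apart.

\begin{lemma}[Geometry of the residual set]\label{lem:geo}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
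\item The function $\omega$ is bounded. The sum $\sum_\mu|v_\mu|$ is bounded on
$\R$, and $\sum_{\mu\ne\la}|v_\mu|$ is bounded on $B_\la$, uniformly in $\la$.
\item For $a\in\R$ and $t\ge0$, the annulus $t<|z-a|<t+1$ contains a disk of
radius $\delta/8$ lying in $\R$.
\item Every point of $\R$ is within $C_0+6$ of $\{\omega\ne1\}$.
\item For each $w\in E$ there is $t\in[1,2]$ such that
$\{t\le|z-w|\le t+\delta_0\}\subset\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $D_\mu$ meets a given unit disk, then $B_\mu$ contains a disk of radius
$\delta_0$ at bounded distance from it. The number of such $\mu$ is bounded, by
disjointness. Outside $B_\mu$ we have $d_\mu\le C_0+5$ and
$|z-\mu|\ge\delta_0$. With \eqref{eq:v}, this proves (i). It also proves (iii),
since every circle $\partial D_\mu$ lies in the closure of $\{\omega\ne1\}$.

The circle $|z-a|=t+1/2$ cannot lie in a single $B_\la$. By connectedness it
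meets $\R$. Move a point of the intersection by at most $\delta/8$ away from
the nearest $B_\la$. We obtain the center of a disk as in (ii).

By \eqref{eq:sep}, a point where $\omega\ne1$ has depth at most $C_0$ in every
disk. So, for $w\in E$, only disks $B_\la$ of radius $\delta_0$ can meet
$D(w,3)$. There are at most $81/\delta^2$ of them, and each excludes an
interval of $t$ of length $3\delta_0$. This proves (iv).
\end{proof}

Let $G$ have divisor $X$, and put
\[
 W=\ph+\sum_\la v_\la-\log|G|.
\]
This function is continuous, and $\Delta W=2(1-\omega)$ is bounded and vanishes
outside $E$. Green's formula gives
\begin{equation}\label{eq:J}
 J(w,L)=W(w)-S_LW(w).
\end{equation}
We have $|G|e^W\le e^\ph$ everywhere. By Lemma~\ref{lem:geo}(i), $|G|e^W$ is
comparable to $e^\ph$ on $\R$ and to $e^{\ph+v_\la}$ on $B_\la$.

\begin{lemma}[Reduction to a $\db$ equation]\label{lem:dbar}
Let $p\in\{2,\infty\}$.
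\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Suppose that, for every $h$ vanishing outside $\R$ with $he^{-W}\in L^p$,
the equation $\db u=h$ has a solution with $ue^{-W}\in L^p$. Then $X$ is
interpolating for $\F^p$.
\item Suppose $X$ is interpolating for $\F^p$, and let $h$ be bounded with
compact support in $\R$. Then $\db u=h$ has a continuous solution with
\[
 |u|e^{-W}\le C\bigl(\|he^{-W}\|_{L^p}+\|he^{-W}\|_{L^\infty}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), represent the data by $f_\la\in\F^p$ with $(\|f_\la\|_p)\in\ell^p$.
Take cutoffs $\chi_\la$ equal to one on $B_\la$, with disjoint supports and
uniformly bounded gradients. Put $F=\sum\chi_\la f_\la$ and solve
$\db u=\db F/G$. Then $F-Gu$ belongs to $\F^p$. It has the prescribed germs
modulo $N_\la$, because $u$ is holomorphic in each $B_\la$.

For (ii), the function $u_0=\mathcal K(Gh)$ is holomorphic in each $B_\la$. By
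\eqref{eq:K} and Lemma~\ref{lem:local}, its germs form $\ell^p$ data of norm at
most $C\|he^{-W}\|_{L^p}$. Interpolate them by $f\in\F^p$ of comparable norm.
Then $|u_0-f|e^{-\ph}$ has the bound required of $|u|e^{-W}$. On $B_\la$,
\eqref{eq:schwarz} improves it by a factor $Ce^{v_\la}$. Take $u=(u_0-f)/G$.
\end{proof}

\subsection{Sufficiency}

We use H\"ormander's theorem \cite{Hor} in the following form. If $\Phi$ is
smooth and subharmonic on $\C$, then $\db u=h$ has a solution with
\[
 \int|u|^2e^{-2\Phi}\,dA\le2\int\frac{|h|^2}{\Delta\Phi}\,e^{-2\Phi}\,dA
\]
whenever the right side is finite. Here $0/0$ is read as zero.

\begin{proposition}\label{prop:suff}
Condition \textup{(b)} of Theorem~\ref{thm:int} implies \textup{(c)}, and
implies that $X$ is interpolating for both $\F^2$ and $\F^\infty$.
\end{proposition}

\begin{proof}
Choose a continuous $Q$ with $\Delta Q=\one_E$. Then $S_LQ-Q\le L^2/4$. By
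\eqref{eq:J}, Lemma~\ref{lem:obst} applies to $W-\epsilon_0Q$ for small
$\epsilon_0>0$. It gives a bounded $\psi$ such that
$\epsilon_0\one_E\le\Delta(W-\psi)\le C$. Convolve $W-\psi$ with a smooth,
compactly supported, radial probability density which is positive on
$D(0,C_0+8)$. This changes the function by a bounded amount, as its Laplacian
is bounded. By Lemma~\ref{lem:geo}(iii), we obtain a smooth $\Psi$ and
$\epsilon>0$ with
\begin{equation}\label{eq:Psi}
 |\Psi-W|\le C,\qquad \epsilon\one_\R\le\Delta\Psi\le C.
\end{equation}
For $w\in E$ and large $L$, parts (ii) and (iv) of Lemma~\ref{lem:geo} show
that $\R\cap D(w,L/2)$ has area at least $cL$. Thus
$S_L\Psi(w)-\Psi(w)\ge c'L$, which proves (c). H\"ormander's theorem with
$\Phi=\Psi$ verifies Lemma~\ref{lem:dbar}(i) for $p=2$.

Now let $|h|\le e^W\one_\R$. Write $h=\sum h_j$, where the $h_j$ are its
restrictions to the squares of a unit grid which meet $\R$. Choose $z_j\in\R$
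in the $j$th square. By Lemma~\ref{lem:geo}(ii), there are a fixed $R$ and
smooth functions $0\le\sigma_j\le\epsilon/2$, supported in $\R\cap D(z_j,R)$,
with integral $6\pi$. Put
\[
 \Phi_j(z)=\Psi(z)-\frac1{2\pi}\int\log|z-\zeta|\,\sigma_j(\zeta)\,dA(\zeta)
 =W(z)-3\log(1+|z-z_j|)+O(1).
\]
Then $\frac\epsilon2\one_\R\le\Delta\Phi_j\le C$. H\"ormander's theorem solves
$\db u_j=h_j$ with $\|u_je^{-\Phi_j}\|_{L^2}\le C$. On any unit disk, $\Phi_j$
differs from a harmonic function $H$ by a uniformly bounded amount. On that
disk, $u_je^{-\widehat H}$ has bounded $L^2$ norm and bounded $\db$ derivative,
so it is bounded at the center. Therefore
\[
 |u_j(z)|\le Ce^{W(z)}(1+|z-z_j|)^{-3}.
\]
The series $u=\sum u_j$ converges locally uniformly, solves $\db u=h$, and
satisfies $|u|\le Ce^W$. Apply Lemma~\ref{lem:dbar}(i) with $p=\infty$.
\end{proof}

\subsection{Necessity}

The following lemma plays the part of Lemma~\ref{lem:loc}. A close harmonic
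majorant would make the positive kernel $|z-\zeta|^{-1}$ bounded on large
pieces of $\R$, and $\R$ is too large for that.

\begin{lemma}\label{lem:dual}
Let $X$ be interpolating for $\F^\infty$. For each $M\ge0$ there is $L(M)$ such
that, for $w\in E$, no harmonic majorant $H$ of $W$ on $D(w,L(M))$ has
$H(w)\le W(w)+M$.
\end{lemma}

\begin{proof}
We choose large numbers $\tau$, $\rho$ and $L\ge12\rho$, in this order. Suppose
$H$ exists on $D(w,L)$, and put $q=e^{W-H}\le1$. The function $H-W$ is
nonnegative and has bounded Laplacian. Harnack's inequality therefore gives
$q\ge c(M,\rho)>0$ on $D(w,6\rho)$.

By Lemma~\ref{lem:geo}, there are $a_1,a_2\in\R$ with
$4\rho\le|a_1-a_2|\le4\rho+1$ such that the closed disks $\Omega_j$ of radius
$\rho$ about $a_j$ lie in $D(w,6\rho)$. Number them so that some
$z_2\in\Omega_2$ satisfies $q(z_2)\le\min_{\Omega_1}q$. Fix $z\in\Omega_1$.
Choose $h$ with $|h|=e^W\one_{\R\cap\Omega_1}$, and with argument such that
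$k=e^{-\widehat H}h$ satisfies
\[
 \mathcal Ck(z)-\mathcal Ck(z_2)
 =\frac1\pi\int_{\R\cap\Omega_1}
 \frac{q(\zeta)\,|z-z_2|}{|z-\zeta|\,|z_2-\zeta|}\,dA(\zeta).
\]
Lemma~\ref{lem:dbar}(ii) solves $\db u=h$ with $|e^{-\widehat H}u|\le Cq$. The
function $e^{-\widehat H}u-\mathcal Ck$ is holomorphic in $D(w,L)$ and bounded
by $C\rho$. Its values at $z$ and $z_2$ thus differ by at most $C\rho^2/L$. For
large $L$ this is at most $c(M,\rho)\le q(z)$. Since
$|z-z_2|/|z_2-\zeta|\ge2/7$, we obtain
\begin{equation}\label{eq:schur}
 \int_{\R\cap\Omega_1}\frac{q(\zeta)}{|z-\zeta|}\,dA(\zeta)\le C_2\,q(z)
 \qquad(z\in\Omega_1),
\end{equation}
where $C_2$ depends only on $X$.

Let $\alpha(t)$ be the area of $\R\cap D(a_1,t)$. Then $\alpha(1)\ge c$ and
$\alpha(\rho)\le\pi\rho^2$. If $\rho$ is large in terms of $\tau$, there is
consequently a $t\in[1,\rho-\tau]$ with $\alpha(t+\tau)\le2\alpha(t)$. Put
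$Z=\R\cap D(a_1,t+\tau)$. Divide \eqref{eq:schur} by $q(z)$, integrate over
$Z$, and symmetrize using $x+1/x\ge2$. This gives
\[
 2C_2\,\alpha(t)\ge\iint_{Z\times Z}\frac{dA(z)\,dA(\zeta)}{|z-\zeta|}
 \ge c\,\alpha(t)\log\tau .
\]
The last inequality is Lemma~\ref{lem:geo}(ii), applied at each
$z\in\R\cap D(a_1,t)$. For large $\tau$ we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
In view of Proposition~\ref{prop:suff}, it remains to show that (a) implies
(b). Lemma~\ref{lem:sep} gives \eqref{eq:sep}. By Lemma~\ref{lem:dual} with
$M=0$ and Lemma~\ref{lem:harm}, there is $C_1$ such that $H=H_\Omega+C_1$
majorizes $W$ on every disk $\Omega=D(w,L)$. By \eqref{eq:J},
\[
 H(w)-W(w)=C_1-J(w,L).
\]
Lemma~\ref{lem:dual} now gives $J(w,L)<-1$ for $w\in E$ and $L\ge L(C_1+1)$.
\end{proof}

\section{The Hilbert norm}\label{sec:hilb}

\begin{proof}[Proof of Theorem C]
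If $\omega$ is bounded, Lemma~\ref{lem:local} with $s=r_\la$ gives the upper
sampling inequality. Both sufficiency statements then follow from
Theorems~\ref{thm:samp} and~\ref{thm:int}.

\emph{Step 1: the necessary condition for interpolation.}
By Lemma~\ref{lem:sep}, $X$ is well separated. Fix $w\in E_X$. Take a cutoff
$\chi$, equal to one near $w$ and supported in $D(w,3)$, whose gradient is
uniformly bounded and supported in the annulus of Lemma~\ref{lem:geo}(iv).
Choose a harmonic $H$ on $D(w,4)$ with $|H-W|\le C$. Lemma~\ref{lem:dbar}(ii)
solves $\db u=e^{\widehat H}\db\chi/(z-w)$ with $|u|\le Ce^W$. The function
$g=\chi e^{\widehat H}-(z-w)u$ is entire, and
\[
 |g(w)|\ge ce^{W(w)},\qquad |g(z)|\le C(1+|z-w|)e^{W(z)}.
\]
The submean inequality for $\log|g|$ and \eqref{eq:J} give
$J_X(w,L)\le\log L+C$ for $L\ge2$.

\emph{Step 2: the necessary condition for sampling.}
For $a\in D_\la$, the number $[T_a1]_{\la,2}^2$ is the probability that a
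Poisson variable of mean $|a-\la|^2<m_\la$ is smaller than $m_\la$. This is at
least an absolute constant, so the upper sampling inequality bounds $\omega$.
In particular, only $O(L^2)$ critical disks meet $\Omega=D(w,L)$ when $L\ge2$.

Let $H$ be the Poisson integral of $U_X$ on $\Omega$, and put
$f=Ge^{-\widehat H}$. By \eqref{eq:U} and \eqref{eq:I},
\[
 \log|f|-\ph\le V_X+\tfrac12(L^2-|z-w|^2),\qquad
 \log|f(w)|-\ph(w)=-I_X(w,L).
\]
Take $\chi$ equal to one on $D(w,L-2/L)$, supported in $D(w,L-1/L)$, with
$|\nabla\chi|\le CL$. Then $h=f\db\chi$ satisfies $|h|\le CLe^{\ph+V_X}$, and
its support has bounded area. For $u=\mathcal Kh$, the $L^2$ and $L^\infty$
norms of $ue^{-\ph}$ are at most $CL$. Thus $F=\chi f-u$ belongs to $\F^2$.

Put $t_\la=\mathcal C(\one_{D_\la}h/b_\la)$. This function vanishes unless
$D_\la$ meets $\Omega$, and always $|t_\la(z)|\le CL^2/(1+|z-w|)$. The function
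$\chi f-b_\la t_\la$ is holomorphic in $D_\la$ and belongs to $N_\la$. It
differs from $F$ by $b_\la t_\la-u$. The arclength integral of
$(1+|z-w|)^{-2}$ over any circle is bounded by an absolute constant, so
\eqref{eq:v} gives
\[
 \int_{D_\la}|b_\la t_\la|^2e^{-2\ph}\,dA
 \le CL^4\int_{D_\la}\frac{e^{-2d_\la(z)^2}}{(1+|z-w|)^2}\,dA(z)\le CL^4.
\]
Lemma~\ref{lem:local} now yields $\sum_\la[F]_{\la,2}^2\le CL^6$. By the
sampling inequality,
\[
 e^{-I_X(w,L)}\le\|F\|_2+|u(w)|e^{-\ph(w)}\le CL^3.\qedhere
\]
\end{proof}

\section{Packings and large multiplicities}\label{sec:cor}

In the following two cases Theorem B reduces to a condition on pairs of disks.
The first allows tangent disks and any mixture of small and large
multiplicities.

\begin{corollary}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Suppose the open disks $D_\la$ are pairwise disjoint. Then $X$ fails to
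be interpolating for $\F^\infty$ exactly when there are pairs $\la_n\ne\mu_n$
with $\min\{m_{\la_n},m_{\mu_n}\}\to\infty$ and
$\dist(D_{\la_n},D_{\mu_n})\to0$.
\item Suppose $m_\la\to\infty$ as $|\la|\to\infty$. Then $X$ is interpolating
for $\F^\infty$ if and only if, for some $\epsilon>0$, we have
$\dist(D_\la,D_\mu)\ge\epsilon$ for all but finitely many pairs $\la\ne\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $X$ be well separated and contain pairs as in (i). Take
$w_n\in\partial D_{\la_n}$ on the segment joining the two centers. Then
$w_n\in E_X$, and for each fixed $L$ the area of $\{\omega=0\}\cap D(w_n,L)$
tends to zero. Hence $\liminf J_X(w_n,L)\ge0$, and $X$ is not interpolating.
This proves one direction of (i). It also proves necessity in (ii), since in a
well separated divisor only finitely many disks come within distance one of a
given disk.

Suppose next that the disks are disjoint and $X$ is not interpolating. As
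$\omega\le1$, Theorem B gives $w_n\in E_X$ such that the area of
$\{\omega=0\}\cap D(w_n,n)$ tends to zero. Translate $w_n$ to the origin. Along
a subsequence, the disks converge to a locally finite family of disjoint open
disks and half-planes whose closures cover $\C$. The whole plane is not a
member, because $w_n\in E_X$. Each boundary point of one member lies in the
closure of another. Two such closures share at most one point unless the
members are complementary half-planes. Since the family is countable, it
contains complementary half-planes. These arise from pairs as in (i).

Finally, assume the condition in (ii). Then $X$ is well separated, and
$\omega\le1$ outside a compact set. Let $w\in E_X$ and $t\ge2$. Except for $t$
in an interval of bounded length, the circle $|z-w|=t$ stays at distance at
least one from the disks of the exceptional pairs. Such a circle cannot lie in
one disk, since $\omega$ would then equal one throughout $D(w,t)$. As in
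Lemma~\ref{lem:geo}(ii), a disk of fixed radius on which $\omega=0$ lies near
it. Thus $J_X(w,L)\le C\log L-cL$ for large $L$, and Theorem B applies.
\end{proof}

\appendix
\section{Auxiliary estimates}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Translate $\la$ to zero, and write $m=m_\la$, $r=r_\la$. The functions
$e_k=z^k/\sqrt{k!}$ form an orthonormal basis of $\F^2$ and are orthogonal on
$D(0,s)$. For $k<m$,
\[
 \frac1\pi\int_{D(0,s)}|e_k|^2e^{-2\ph}\,dA
 \ge\int_0^{s^2}\frac{x^{m-1}e^{-x}}{(m-1)!}\,dx\ge c(C_*,\delta_*).
\]
The last inequality follows from the central limit theorem and
$s^2\ge\max\{m-2C_*\sqrt m,\delta_*^2\}$. This proves the case $p=2$.

Now suppose $|f|\le e^\ph$ in $D(0,s)$. If $r\le2C_*+4$, Cauchy's estimates
bound the norm of the Taylor polynomial of degree $m-1$. Otherwise put
$n=\lceil r\rceil$ and
\[
 \kappa(t)=\frac{1+t+\dots+t^{n-1}}n,\qquad
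 h(z)=\frac1{2\pi i}\oint_{|\zeta|=\sigma}f(\zeta)\,
 \frac{1-(z/\zeta)^m\kappa(z/\zeta)}{\zeta-z}\,d\zeta .
\]
The function $(1-t^m\kappa(t))/(1-t)$ is a polynomial whose first $m$
coefficients equal one. Thus $h$ is a polynomial, independent of
$\sigma\in(0,s)$, and $f-h\in N_0$.

Given $z$, choose $\sigma\in\{s-1,s-2\}$ with $\bigl||z|-\sigma\bigr|\ge1/2$.
On the contour,
\[
 |\kappa(z/\zeta)|\le\frac{2\max\{1,(|z|/\sigma)^n\}}{|\zeta-z|},
 \qquad\oint\frac{|d\zeta|}{|\zeta-z|^2}\le4\pi .
\]
The term $1/(\zeta-z)$ contributes either $f(z)$ or zero. Hence
\[
 |h(z)|\le e^{\ph(z)}+4\max_{k\in\{m,m+n\}}e^{\sigma^2/2}(|z|/\sigma)^k .
\]
Maximizing in $x$ and using $\log y\le y-1$, we find
\[
 e^{\sigma^2/2}(x/\sigma)^ke^{-x^2/2}\le\exp\frac{(k-\sigma^2)^2}{2\sigma^2}.
\]
The right side is bounded, since $\sigma\ge r/2$ and $0\le k-\sigma^2\le Cr$.
Therefore $\|h\|_\infty\le C$.
\end{proof}

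\begin{proof}[Proof of Lemma~\ref{lem:net}]
Tile the plane by half-open squares of side $\delta/100$, and give them nine
colors according to their coordinates modulo three. The $3\times3$ blocks
centered at the squares of one color are disjoint. For each color in turn, keep
in every such block one surviving center of largest multiplicity, and delete
the others. Each original center is linked to a final survivor by at most nine
steps of length less than $\delta/20$, and the multiplicity never decreases
along these steps. Two survivors at distance less than $\delta/100$ would have
shared a block, which is impossible.
\end{proof}

\end{document}
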